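\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\title{Convergence of the J-function of a GKM manifold\\ by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Milanov's theorem that the big equivariant $J$-function of a GKM manifold
converges and is meromorphic in $z\in\C^\times$. In canonical coordinates the branching in the
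localization sum cancels, because the $N$-th difference of a polynomial of degree $N-2$ is zero.
What remains is a sum over walks in the GKM graph, and a geometric series dominates it. We also
recover Milanov's closed formula, and we extend the convergence to all values of the equivariant
parameters, including the non-equivariant limit.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Overview}

The generating series of genus-$0$ Gromov--Witten (GW) theory are formal, and their convergence is
an open problem in general. For a Goresky--Kottwitz--MacPherson (GKM) manifold, localization writes
each invariant as a finite sum over trees \cite{Kontsevich,GP,LS}, and cutting the trees at the root
leads to the recursion of Givental and Brown \cite{Givental1996,Brown}.

Convergence of big quantum cohomology was proved for toric manifolds in \cite{Iritani2007} and for
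flag varieties in \cite{LLYZ}. For general GKM manifolds two proofs are known. Milanov
\cite{Milanov} resums the trees with the Lagrange--B\"urmann formula and Abel's identity. He obtains
a non-linear system in infinitely many unknowns and shows that it is a contraction of a ball in a
weighted Banach space. This gives the convergence of the $J$-function together with its meromorphic
continuation in $z$. Iritani \cite{Iritani2026}, who had announced his result in 2005, bounds the
vertex integrals, the contribution of each graph, and the number of graphs. His theorem covers
descendants in every genus, which we do not treat. For the $J$-function his bound gives convergence
for large $|z|$, and the continuation to $\C^\times$ is not part of his statement.

Our proof rests on one observation: the recursion is non-linear only through finitely many
quantities, the canonical coordinates $u_p$. If we take these as the independent variables, it becomes
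\emph{linear}, and a geometric series solves it. The implicit function theorem in finitely many
variables then brings us back to the flat coordinates. We do not have to count trees, estimate vertex
integrals, or solve a non-linear problem in a Banach space.

Several ingredients come from earlier work. The closed formula in Theorem~\ref{thm:J}(a) is
Milanov's, and Lemmas~\ref{lem:root} and~\ref{lem:step} correspond to
\cite[\S4.4, Lemmas 5.2 and 5.3]{Milanov}. We prove all of them here. The cancellation in
\S\ref{sec:cancel} is a finite-difference form of the classical string equation and dimension
argument that describes the Lagrangian cone of a point (cf.\ \cite{Givental2004,Brown} and
\cite[\S4.5]{Milanov}). The idea of extracting canonical coordinates from localization, and of
writing two-point functions as sums over chains of edges, is Givental's
\cite{Givental1998,Givental2001}. Our contribution is the use of linearity to prove convergence,
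together with the short derivation of the closed formula. The only result of GW theory used for
Theorem~\ref{thm:conv} is the localization formula, from which both earlier proofs also start.

\subsection{Notation and conventions}

\paragraph{GKM data.}
Let $T$ be an algebraic torus with Lie algebra $\ft$, and let $K$ be the fraction field of
$H_T^*(\mathrm{pt})=\C[\ft]$. Throughout, $X$ is a \emph{GKM manifold} of dimension $n\ge1$: a smooth
projective $T$-variety with finitely many fixed points, at each of which the tangent weights are
pairwise linearly independent. We write $e_p$ for the product of the weights at $p\in X^T$.

We use the following standard facts \cite[\S2]{LS}. Exactly $n$ irreducible invariant curves, called
\emph{$T$-curves}, pass through $p$, and their tangent weights $\varepsilon_C(p)$ are the weights of
$T_pX$. Each such curve $C$ is a $\PP^1$ with one more fixed point $p'$, and
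$\varepsilon_C(p')=-\varepsilon_C(p)$. Its normal bundle is a sum of equivariant line bundles. Let
$d_2,\dots,d_n$ be their degrees and $w_2,\dots,w_n$ their weights at $p$. For $k\ge1$ and
$\varepsilon=\varepsilon_C(p)$, the \emph{edge factor} is
\begin{equation}\label{eq:edge}
E_k(C):=(-1)^k(k!)^2\Big(\frac\varepsilon k\Big)^{2k}
\prod_{i:\,d_i\ge0}\ \prod_{m=0}^{kd_i}\Big(w_i-\frac mk\varepsilon\Big)
\prod_{i:\,d_i<0}\ \prod_{m=kd_i+1}^{-1}\Big(w_i-\frac mk\varepsilon\Big)^{-1}.
\end{equation}

\paragraph{The $J$-function.}
Fix ample classes $H_1,\dots,H_h$ that form a basis of $H^2(X;\mathbb Q)$, and put
$q^\beta:=\prod_iq_i^{H_i\cdot\beta}$. A class $\tau\in H_T^*(X)\otimes_{\C[\ft]}K$ has coordinates
$\tau_p:=\tau|_p$. The big equivariant $J$-function $J(\tau,z)$ is the class with restrictions
\[
J_p(\tau,z)=-z+\tau_p+\sum_{\beta,N}\frac{q^\beta}{N!}
\Big\langle\frac{[p]}{-z-\psi},\tau,\dots,\tau\Big\rangle^T_{0,N+1,\beta}\qquad(p\in X^T).
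\]
Here $[p]$ is the equivariant class of the point $p$, and the terms with $\beta=0$, $N\le1$ are
omitted. The coefficient of each monomial in $(q,\tau)$ is a series in $z^{-1}$. By
Section~\ref{sec:loc} it is the expansion of a rational function, with which we identify it.

\subsection{The big \texorpdfstring{$J$}{J}-function as a sum over walks}

A \emph{step from $p$} is a triple $b=(p,C,k)$, where $C$ is a $T$-curve through $p$ and $k\ge1$. It
\emph{ends} at the other fixed point $p'$ of $C$. Let $B(p)$ be the set of steps from $p$, and put
\[
z_b:=\frac{\varepsilon_C(p)}{k},\qquad c_b:=\frac{e_p}{kE_k(C)},\qquad
R_b:=c_b\,q^{k[C]}J_{p'}(\tau,z_b).
\]
If $b'=(p',C',k')$ starts where $b$ ends, then
\begin{equation}\label{eq:gap}
k\,(z_{b'}-z_b)=\varepsilon_C(p')+\tfrac{k}{k'}\,\varepsilon_{C'}(p')\ne0,
\end{equation}
because the two weights on the right are either equal or linearly independent. A \emph{walk} is a
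sequence of steps $b_i=(p_i,C_i,k_i)$, $1\le i\le l$, each starting where the previous one ends. Take
one variable $Q_C$ for each $T$-curve, and define
\begin{equation}\label{eq:W}
W_b(Q):=\sum_{l\ge1}\ \sum_{\substack{\text{walks }(b_1,\dots,b_l)\\ b_1=b}}
\frac{\prod_{i=1}^l\big(-c_{b_i}Q_{C_i}^{k_i}\big)}{\prod_{i=1}^{l-1}(z_{b_i}-z_{b_{i+1}})}\ \in K[[Q]].
\end{equation}

\begin{theorem}\label{thm:J}
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.1]{Milanov})} For each $p\in X^T$ there is a unique
$u_p\in K[[q,\tau]]$ without constant term such that
\begin{equation}\label{eq:u}
u_p=\tau_p+\sum_{b\in B(p)}\rho_b,\qquad\text{where}\quad\rho_b:=\frac{R_b}{z_b}\,e^{u_p/z_b}.
\end{equation}
The $u_p$ are canonical coordinates of the equivariant quantum cohomology, and
\begin{equation}\label{eq:J}
J_p(\tau,z)=-z\,e^{-u_p/z}\Big(1+\sum_{b\in B(p)}\frac{\rho_b}{z-z_b}\Big).
\end{equation}
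\item[(b)] We have $\rho_b=W_b(Q)$, where for a $T$-curve $C$ joining $p$ and $p'$ we substitute
\begin{equation}\label{eq:Q}
Q_C=q^{[C]}\exp\frac{u_p-u_{p'}}{\varepsilon_C(p)}.
\end{equation}
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:Q} does not change when $p$ and $p'$ are exchanged. By the theorem, both
$J$ and $\tau$ are explicit functions of $(q,u)$.

\subsection{Convergence}

Following \cite{Milanov}, call $\lambda\in\ft$ \emph{admissible} if at each fixed point no tangent
weight vanishes at $\lambda$, and no two distinct tangent weights have a real ratio at $\lambda$. This
removes finitely many hyperplanes $w=0$ and real quadrics $\operatorname{Im}(w\overline{w'})=0$. The
quadrics are proper subsets, since $w$ and $w'$ are independent. So the admissible set is open, dense
and invariant under $\C^\times$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Milanov}}]\label{thm:conv}
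Specialize the equivariant parameters to an admissible $\lambda$. There is $r>0$ such that every
$J_p(\tau,z)$ converges absolutely whenever $|q^{[C]}|<r$ for all $T$-curves $C$, all coordinates of
$\tau$ have modulus less than $r$, and $z\in\C^\times\setminus\{z_b\}_{b\in B(p)}$. The sum is
holomorphic in this domain. It is meromorphic in $z\in\C^\times$, with at most simple poles at the
points $z_b$, $b\in B(p)$, and $J_p+z$ is holomorphic at $z=\infty$.
\end{theorem}

Admissibility can then be removed. The $\C[\ft]$-module $H_T^*(X)$ is free, and its fiber at $0$ is
$H^*(X)$ \cite{GKM}. Choose a basis $\{\phi_a\}$ and write $\tau=\sum_at_a\phi_a$.

\begin{corollary}\label{cor:all}
For every $\lambda_0\in\ft$ there is $r>0$ such that $J+z$, specialized to $\lambda_0$, converges for
$|q_i|<r$, $|t_a|<r$ to a meromorphic function of $z\in\PP^1\setminus\{0\}$ with poles only among the
$z_b(\lambda_0)$. In particular, for the non-equivariant $J$-function, $J+z$ is holomorphic for
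$|q_i|<r$, $|t_a|<r$ and $z\in\PP^1\setminus\{0\}$.
\end{corollary}

The last assertion is the case $\lambda_0=0$, and it is \cite[Corollary 1.3]{Milanov}.

\section*{Statement on the use of AI tools}
This note, including its proofs, was written by the AI system Claude (Anthropic).

\section{Localization in genus zero}\label{sec:loc}

\subsection{The sum over trees}

A \emph{decorated tree} $\Gamma$ is a finite tree with the following data. Each vertex $v$ carries a
fixed point $p(v)$. Each edge $e$ carries an integer $k_e\ge1$ and a $T$-curve $C_e$ joining the two
fixed points at its ends. Legs numbered $0,\dots,N$ are attached to the vertices. The \emph{degree} of
$\Gamma$ is $\sum_ek_e[C_e]$, and its \emph{root} is the vertex with leg $0$. Let $m_v$ be the number
of legs at $v$ other than leg $0$. The \emph{weights at $v$} are $\varepsilon_{C_e}(p(v))/k_e$, one
for each edge $e$ at $v$, together with $-z$ if $v$ is the root. If they are
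$\omega_1,\dots,\omega_j$, put
\begin{equation}\label{eq:V}
V(v):=\frac1{\omega_1\cdots\omega_j}\Big(\frac1{\omega_1}+\dots+\frac1{\omega_j}\Big)^{j+m_v-3}.
\end{equation}

\begin{proposition}[Localization \cite{Kontsevich,GP,LS}]\label{prop:loc}
For $\beta\ne0$,
\[
\Big\langle\frac{[p]}{-z-\psi},\tau,\dots,\tau\Big\rangle^T_{0,N+1,\beta}
=\sum_\Gamma\frac{e_p}{|\Aut\Gamma|}\prod_e\frac1{k_eE_{k_e}(C_e)}
\prod_ve_{p(v)}^{\val(v)-1}\,\tau_{p(v)}^{m_v}\,V(v).
\]
The sum is over the isomorphism classes of decorated trees of degree $\beta$ with root over $p$, and
$\val(v)$ is the number of edges at $v$.
\end{proposition}

This is the genus-$0$ case of \cite[Theorem 4.7]{LS} with the vertex integrals evaluated. For
$j+m_v\ge3$, the expression \eqref{eq:V} equals $\int_{\Mbar_{0,j+m_v}}\prod_{i=1}^j(\omega_i-\psi_i)^{-1}$
by \cite[\S3.3.2]{Kontsevich}. For $(j,m_v)=(1,0),(2,0),(1,1)$ it gives the factors $\omega_1$,
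$(\omega_1+\omega_2)^{-1}$ and $1$ of the unstable vertices.

The same rule assigns the value $\tau_p^N(-z)^{1-N}$ to the tree with one vertex. After division by
$N!$ these values add up to $-z\exp(-\tau_p/z)$, which is the degree-$0$ part of $J_p$. Thus all of
$J_p$ is a sum over trees.

A tree contributes the monomial $\prod_eq_{C_e}^{k_e}$, where $q_C:=q^{[C]}$. Except in
\S\ref{sec:canonical} and \S\ref{sec:all}, we treat the $q_C$ as independent variables, write
$q=(q_C)$, and let the sum over trees define $J_p\in K(z)[[q,\tau]]$. Substituting $q_C=q^{[C]}$
afterwards preserves both formal identities and absolute convergence.

\subsection{Cutting at the root}

By \eqref{eq:V}, the coefficients of $J_{p'}$ have finite poles only at $z=0$ and at $z=z_{b'}$ with
$b'\in B(p')$. So \eqref{eq:gap} shows that $R_b$ is a well-defined element of $q_C^kK[[q,\tau]]$.
From now on we write
\[
x:=-1/z,\qquad y_b:=1/z_b.
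\]

\begin{lemma}[Root recursion]\label{lem:root}
With the abbreviation $Y:=y_{b_1}+\dots+y_{b_s}$,
\begin{equation}\label{eq:root}
J_p(\tau,z)=x\sum_{s\ge0}\frac1{s!}\sum_{b_1,\dots,b_s\in B(p)}
(x+Y)^{s-2}\,e^{\tau_p(x+Y)}\prod_{i=1}^sy_{b_i}R_{b_i}.
\end{equation}
\end{lemma}

\begin{proof}
Forget the numbering of the legs $1,\dots,N$. By the orbit--stabilizer formula, each tree then enters
$J_p$ with the factor $1/|\Aut|$, where automorphisms may now permute these legs. Orient the edges away
from the root, so that each edge is labelled by a step. The powers of $e_{p(v)}$ in
Proposition~\ref{prop:loc}, including the extra $e_p$, amount to one factor $e_{p(v)}$ for each edge
leaving $v$. Hence an edge labelled $b=(p,C,k)$ contributes $c_bq_C^k$.

At its far end this edge has weight $-z_b$, which is the weight of leg $0$ at $z=z_b$. The part of the
tree beyond the edge is therefore a term of $J_{p'}(\tau,z_b)$. Call an edge at the root, together with
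everything beyond it, a \emph{branch}. The branches that begin with $b$, each divided by its number of
automorphisms, add up to $R_b$.

A tree consists of a root with $m$ unnumbered legs and a multiset of $s$ branches. Its automorphisms
permute these legs, permute isomorphic branches, and act within the branches. So we may sum over
ordered $s$-tuples of branches with the factor $1/(m!\,s!)$. If the branches begin with
$b_1,\dots,b_s$, then by \eqref{eq:V} the root contributes
$\tau_p^m\,x\,y_{b_1}\cdots y_{b_s}(x+Y)^{s+m-2}$. The sum over $m$ produces the exponential in
\eqref{eq:root}.
\end{proof}

\section{Linearization in canonical coordinates}

This section proves Theorem~\ref{thm:J}. All sums over steps converge formally, since the term of
$b=(p,C,k)$ is divisible by $q_C^k$.

\subsection{The branching terms cancel}\label{sec:cancel}

As $R_b$ vanishes at $q=0$, equation \eqref{eq:u} has a unique solution $u_p$, found degree by degree
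in $q$. Put $\sigma:=\sum_{b\in B(p)}\rho_b$, so that $\tau_p=u_p-\sigma$. Then
\[
e^{\tau_p(x+Y)}\prod_iy_{b_i}R_{b_i}=e^{u_px}\,e^{-\sigma(x+Y)}\prod_i\rho_{b_i}.
\]
Insert this in \eqref{eq:root} and expand $e^{-\sigma(x+Y)}$:
\[
J_p=x\,e^{u_px}\sum_{m,s\ge0}\frac{(-\sigma)^m}{m!\,s!}
\sum_{b_1,\dots,b_s\in B(p)}\rho_{b_1}\cdots\rho_{b_s}\,(x+Y)^{m+s-2}.
\]
Consider the following difference operator on $K(x)[[q,\tau]]$:
\[
(Df)(x):=\sum_{b\in B(p)}\rho_b\big(f(x+y_b)-f(x)\big)=-\sigma f(x)+\sum_{b\in B(p)}\rho_bf(x+y_b).
\]
By the second expression and the binomial theorem, the terms with $m+s=N$ add up to
$D^N(x^{N-2})/N!$. By the first expression, $D$ lowers the degree of a polynomial in $x$ and kills
constants. Hence
\[
D^N(x^{N-2})=0\qquad\text{for all }N\ge2.
\]
Only $N=0$ and $N=1$ remain, and we get
\begin{equation}\label{eq:Jx}
J_p=x\,e^{u_px}\big(x^{-2}+D(x^{-1})\big)
=e^{u_px}\Big(\frac1x-\sum_{b\in B(p)}\frac{\rho_b}{1+z_bx}\Big).
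\end{equation}
This is \eqref{eq:J}.

\subsection{The linear recursion}

Let $b=(p,C,k)$ end at $p'$. By definition, $\rho_b=c_bq_C^ke^{u_p/z_b}J_{p'}(\tau,z_b)/z_b$. Apply
\eqref{eq:J} at $p'$ and use $q_C^ke^{(u_p-u_{p'})/z_b}=Q_C^k$. The result is
\begin{equation}\label{eq:linear}
\rho_b=-c_bQ_C^k\Big(1+\sum_{b'\in B(p')}\frac{\rho_{b'}}{z_b-z_{b'}}\Big).
\end{equation}
For given $Q$ this system is linear in $\rho$. Applying it $l$ times produces the walks of length at
most $l$ in \eqref{eq:W}, plus a remainder of order greater than $l$ in $q$. Therefore
$\rho_b=W_b(Q)$, which is Theorem~\ref{thm:J}(b).

\subsection{The coordinates are canonical}\label{sec:canonical}

This last assertion of Theorem~\ref{thm:J}(a) is not needed for convergence, and the argument is the
standard one (cf.\ \cite[\S1]{Givental1998} and \cite[\S4.4]{Milanov}). We return to the Novikov
variables. Let $\partial_i=\partial/\partial\tau_i$ for $i\in X^T$, and let $\bullet$ be the quantum
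product. The quantum differential equation \cite{Givental1996} says that
$z\,\partial_i\partial_jJ_p+(\partial_i\bullet\partial_j)J_p=0$. By \eqref{eq:J},
$J_p=-ze^{-u_p/z}g$, where the coefficients of $g$ are regular at $z=0$ and $g|_{q=0}=1$. Multiply the
differential equation by $e^{u_p/z}$, set $z=0$, and divide by the unit $g|_{z=0}$. This gives
\[
du_p(\partial_i\bullet\partial_j)=du_p(\partial_i)\,du_p(\partial_j).
\]
Since $u=\tau$ at $q=0$, the $u_p$ are coordinates. Their differentials are multiplicative, so the
vector fields $\partial/\partial u_p$ are orthogonal idempotents. \qed

\section{Analyticity}

\subsection{The size of one step}

Fix an admissible $\lambda$. No weight, no factor in \eqref{eq:edge} and no difference \eqref{eq:gap}
vanishes at $\lambda$. So the series and identities above can be specialized to $\lambda$.

\begin{lemma}\label{lem:step}
There is $A\ge1$ such that for every step $b=(p,C,k)$, ending at $p'$, and every $b'\in B(p')$,
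\[
|c_b|\le A^k,\qquad|z_b-z_{b'}|^{-1}\le A^k.
\]
One $A$ serves for all points in a neighborhood of $\lambda$.
\end{lemma}

\begin{proof}
In \eqref{eq:edge} we have $(k!)^2/k^{2k}\ge9^{-k}$. The two products have at most
$k\sum_i(|d_i|+1)$ factors in total, each of the form $(w_i-t\varepsilon)^{\pm1}$ with $t$ real and
$|t|\le|d_i|$. By admissibility these factors lie in a fixed compact subset of $\C^\times$. This gives
the first bound.

By \eqref{eq:gap}, $k(z_{b'}-z_b)$ lies on the closed ray
$\varepsilon_C(p')+\mathbb R_{\ge0}\,\varepsilon_{C'}(p')$. This ray misses $0$, trivially if $C'=C$
and by admissibility otherwise. There are finitely many such rays, so $|z_b-z_{b'}|\ge\delta/k$ for
some $\delta>0$. This gives the second bound. The compact set and $\delta$ can be kept fixed when
$\lambda$ moves slightly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:proof}

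\paragraph{The geometric series.}
Put $r_0:=1/\big((2n+1)A^2\big)$ and let all $|Q_C|\le r_0$. By Lemma~\ref{lem:step}, the term of a walk
in \eqref{eq:W} has modulus at most $\prod_i(2n+1)^{-k_i}$. A walk from $p$ is specified by choosing, at
each step, one of $n$ curves and an integer $k\ge1$. Hence
\begin{equation}\label{eq:geom}
\sum_{b\in B(p)}\ \sup_{|Q_C|\le r_0}|W_b(Q)|\ \le\
\sum_{l\ge1}\Big(n\sum_{k\ge1}(2n+1)^{-k}\Big)^l=\sum_{l\ge1}2^{-l}=1.
\end{equation}
In particular, each $W_b$ and each sum $\sum_{b\in B(p)}W_b$ is holomorphic for $|Q_C|<r_0$.

\paragraph{Back to flat coordinates.}
By \eqref{eq:u} and Theorem~\ref{thm:J}(b), the formal series $u=(u_p)$ solves the finite system
\[
\tau_p=u_p-\sum_{b\in B(p)}W_b\big(Q(q,u)\big)\qquad(p\in X^T),
\]
where $Q(q,u)$ is given by \eqref{eq:Q}. The right side is holomorphic near $(q,u)=0$ and equals $u_p$
when $q=0$. By the implicit function theorem, the system has a holomorphic solution $u(q,\tau)$
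vanishing at the origin. A formal solution without constant term is determined degree by degree in $q$,
so the Taylor series of this solution is our $u$. Choose $r>0$ such that on the polydisc
$\Delta=\{|q_C|<r,\ |\tau_p|<r\}$ the solution is holomorphic, $|u_p|\le1$ and $|Q_C|<r_0$.

\paragraph{Dependence on $z$.}
By \eqref{eq:Jx},
\begin{equation}\label{eq:final}
J_p+z=\frac{e^{u_px}-1}{x}-e^{u_px}\sum_{b\in B(p)}\frac{W_b(Q)}{1+z_bx}.
\end{equation}
The first term is entire in $x$. On any disc $|x|\le L$ we have $|1+z_bx|\ge\frac12$ for all but
finitely many $b$. By \eqref{eq:geom}, the series without these finitely many terms converges uniformly
on $\Delta\times\{|x|\le L\}$. So the right side of \eqref{eq:final} is holomorphic on $\Delta\times\C$,
except for at most simple poles at $x=-1/z_b$.

Away from these poles, its Taylor series in $(q,\tau)$ can be computed term by term, so it is the formal
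series $J_p+z$. The Taylor series of a holomorphic function on a polydisc converges absolutely there.
Finally, $x=-1/z$ identifies $\C$ with $\PP^1\setminus\{0\}$. The poles correspond to $z=z_b$, and the
regular point $x=0$ corresponds to $z=\infty$. \qed

\begin{remark}
To check the signs, take $X=\PP^1$ with weights $1$ at $p$ and $-1$ at $p'$. Then
$\sum_{b\in B(p)}W_b=Q-\frac52Q^2+\cdots$, and the sum at $p'$ is its negative. At $\tau=0$ we get
$Q=qe^{2u_p}$ and $u_p=q-\frac12q^2+\cdots$. Thus $1+q\,\partial_qu_p=1+q-q^2+\cdots$, in agreement with
the root $\frac12(1+\sqrt{1+4q})$ of the quantum relation $H(H-1)=q$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:all}}\label{sec:all}

We surround $\lambda_0$ by a circle of admissible points, clear the poles, and apply the maximum
principle. A circle of specializations is used in this way for the quantum product in \cite{LLYZ}, and
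\cite{Iritani2026} also uses polynomiality in $\lambda$ to reach the origin.

Let $\lambda_1$ be a large multiple of an admissible point. Since the admissible set is open and
$\C^\times$-invariant, $\lambda(\zeta):=\lambda_0+\zeta\lambda_1$ is admissible for all $|\zeta|=1$. By
the last sentence of Lemma~\ref{lem:step}, the series in \eqref{eq:geom} converge locally uniformly in
$\lambda$. So we may include $\lambda$ among the parameters of the implicit function theorem in
\S\ref{sec:proof}. By compactness of the circle, there is $r>0$ such that \eqref{eq:final} holds, with
$|u_p|\le1$ and $\sum_{b\in B(p)}|W_b(Q)|\le1$, whenever $|\zeta|=1$, $|q_i|<r$ and $|t_a|<r$. Here the
$q_i$ are the Novikov variables.

For $\phi\in H_T^*(X)$ consider
\[
F:=\int_X\phi\cup(J+z)=\sum_{p\in X^T}\frac{\phi|_p}{e_p}\,(J_p+z),
\]
evaluated at $\lambda(\zeta)$. Equivariant GW invariants of classes in $H_T^*(X)$ lie in $\C[\ft]$.
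Hence $F$ is a power series in $(q,t,x)$ whose coefficients are polynomials in $\zeta$.

Fix $L>0$. Let $P(\zeta,x)$ be the product of the factors $1+z_b(\lambda(\zeta))\,x$ over the finitely
many steps $b$ with $\max_{|\zeta|=1}|z_b(\lambda(\zeta))|>1/(2L)$. By \eqref{eq:final}, for $|\zeta|=1$
the function $PF$ is holomorphic on the polydisc $|q_i|<r$, $|t_a|<r$, $|x|<L$. It is bounded there by a
constant $M$ independent of $\zeta$. By Cauchy's inequalities, its coefficient of $q^dt^\alpha x^j$ has
modulus at most $Mr^{-|d|-|\alpha|}L^{-j}$ when $|\zeta|=1$. This coefficient is a polynomial in
$\zeta$, so the same bound holds at $\zeta=0$.

Therefore $P(0,x)\,F|_{\zeta=0}$ converges on that polydisc. The radius $r$ depends on neither $L$ nor
$\phi$, and the Poincar\'e pairing on $H_T^*(X)$ is perfect over $\C[\ft]$. Letting $L\to\infty$ proves
the first assertion. If $\lambda_0=0$, then $P(0,x)=1$, and there are no poles. \qed

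\begin{thebibliography}{99}

\bibitem{Brown}
J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014), no.~19,
5437--5482.

\bibitem{Givental1996}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), no.~13, 613--663.

\bibitem{Givental1998}
A.~Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture}, in:
Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 107--155.

\bibitem{Givental2001}
A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001), no.~23,
1265--1286.

\bibitem{Givental2004}
A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math.
E36, Vieweg, 2004, 91--112.

\bibitem{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the
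localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135}
(1999), 487--518.

\bibitem{Iritani2007}
H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math.
\textbf{610} (2007), 29--69.

\bibitem{Iritani2026}
H.~Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.

\bibitem{Kontsevich}
M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves,
Progr. Math. 129, Birkh\"auser, 1995, 335--368.

\bibitem{LLYZ}
C.~Li, Z.~Liu, T.~Y.~Yu and C.~Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of
flag varieties}, arXiv:2610.28418.

\bibitem{LS}
C.-C.~M.~Liu and A.~Sheshmani, \emph{Equivariant Gromov--Witten invariants of algebraic GKM manifolds},
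SIGMA \textbf{13} (2017), Paper 048.

\bibitem{Milanov}
T.~Milanov, \emph{Convergence of the big J-function of a GKM manifold}, arXiv:2611.23650.

\end{thebibliography}

\end{document}
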